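# Spikes at local maxima of fast-decaying potentials: a short proof by power iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cosmo and Van Schaftingen constructed positive solutions of $-\varepsilon^2\Delta u+Vu=u^p$ concentrating around local maxima of a potential $V\ge0$ that may decay arbitrarily fast. We give a short proof of a stronger statement. We iterate the normalized map $u\mapsto(-\varepsilon^2\Delta+V)^{-1}u^p$, starting from translates of the ground state. Brouwer's theorem selects an orbit that stays localized forever, and a limit point of that orbit is the solution.

## 1. The result

We study
$$
-\varepsilon^2\Delta u+Vu=u^p\ \text{ in }\mathbb R^N,\qquad u>0,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{$P_\varepsilon$}
$$
Throughout, $N\ge1$, $p>1$, $(N-2)p<N+2$, and $V:\mathbb R^N\to[0,\infty)$ is continuous. We assume at least one of
$$
\text{(F)}\quad (N-2)p>N,\qquad\qquad \text{(S)}\quad \liminf_{|x|\to\infty}|x|^2V(x)>0 .
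$$
In both cases $V$ may have zeros. Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $Q_\nu$ be the positive radial decaying solution of $-\Delta Q+\nu Q=Q^p$.

**Theorem.** *Let $\Omega$ be a bounded open set with*
$$M:=\sup_\Omega V>\max_{\partial\Omega}V .$$
*For all small $\varepsilon>0$, problem $(P_\varepsilon)$ has a weak solution $u_\varepsilon\in C^1(\mathbb R^N)$ whose global maximum points lie in $\Omega$. There is $a>0$ such that, for any choice of maximum points $x_\varepsilon$,*
$$
V(x_\varepsilon)\to M,\qquad \sup_{x\in\mathbb R^N}\,\langle x\rangle^a\,\big|u_\varepsilon(x_\varepsilon+\varepsilon x)-Q_M(x)\big|\to0\qquad\text{as }\varepsilon\to0 .
$$
*In particular, $u_\varepsilon(x_\varepsilon)\to Q_M(0)>0$ and $\liminf_{\varepsilon\to0}\operatorname{dist}(x_\varepsilon,\mathbb R^N\setminus\Omega)>0$.*

### Previous results

The best result I know in this setting is that of Di Cosmo and Van Schaftingen [8]. Their Theorem 2 gives solutions whose maxima stay away from zero and whose maximum points stay in $\Omega$, away from $\partial\Omega$. It assumes in addition that $\Omega$ is smooth and that
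$$
\inf_\Omega V=\sup_{\partial\Omega}V,\qquad \sup_\Omega V^\theta<2\inf_\Omega V^\theta,\qquad\text{where }\theta=\tfrac{p+1}{p-1}-\tfrac N2 .
$$
Their Theorem 1 gives concentration at a global maximum when $V\in C^N$, $V\not\equiv0$ and $V\to0$ at infinity. The theorem above contains both. For the latter, take $\Omega$ to be a large ball; continuity of $V$ then suffices.

For $\inf V>0$, local maxima were treated variationally by del Pino and Felmer [6, 7]. More general nonlinearities were handled by d'Avenia, Pomponio and Ruiz [5], by Byeon and Tanaka [4], and, with a streamlined deformation argument, by Zhang [18]. These last three works require $\inf V>0$ and $V\in C^1$ near the maximum.

Lyapunov–Schmidt reduction goes back in this context to Floer and Weinstein [9], and was extended to slowly decaying potentials in [1]. For fast decay, local *minima* were treated by Moroz and Van Schaftingen [13] and by Bae and Byeon [2]. I know of no proof of the theorems of [8] in their full generality other than the original one.

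### What is new

The main contribution is the proof. The argument of [8] uses a penalized equation, the Palais–Smale condition and a minimax principle on a Nehari manifold. It then needs an analysis of almost minimizers, energy estimates for several peaks, a half-space limit problem, and the removal of the penalization. None of these steps occurs here. Nor do we use a linearized operator, its nondegeneracy, or a derivative of $V$.

Instead there are three short lemmas (a barrier, a Cauchy–Schwarz inequality and an Arzelà–Ascoli argument) and one application of Brouwer's theorem. All dimensions are treated together. Beyond textbook linear elliptic theory, the only PDE facts we quote are the existence and uniqueness of the constant-coefficient ground state. Both are also used in [8].

The method relies on the homogeneity of $u^p$. It gives polynomial decay, rather than the finer decay estimates that appear as intermediate steps in [8].

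### Sources of the ideas

The iteration is Boyd's nonlinear power method [3]. Up to normalization it is Petviashvili's numerical scheme [15], and it is known to have a monotone energy [3, 14]. The selection of the orbit is a discrete form of Ważewski's principle [16]. Barycenters are used as in [6, 8]. Keeping estimates along one particular flow is an idea of [7], and power-like barriers are used in [13].

## 2. Preliminaries

We write $\|\cdot\|$ for the norm of $L^{p+1}(\mathbb R^N)$, and $q=(p+1)/p$ for the dual exponent.

### Ground states

We use the following classical facts, valid for each $\nu>0$.

**(G1)** The infimum
$$S_\nu=\inf\Big\{\int|\nabla\varphi|^2+\nu\varphi^2:\ \varphi\in H^1(\mathbb R^N),\ \|\varphi\|=1\Big\}>0$$
is attained by a positive, smooth, radial, strictly decreasing, exponentially decaying function $U_\nu$. It solves $-\Delta U_\nu+\nu U_\nu=S_\nu U_\nu^p$. See [10, 12, 17].

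**(G2)** Every positive $C^2$ solution of $-\Delta u+\nu u=u^p$ that tends to $0$ at infinity is a translate of $Q_\nu=S_\nu^{1/(p-1)}U_\nu$. See [10, 11]; for $N=1$ this is elementary.

For $f\in L^q\subset H^{-1}$, put $I_\nu(f)=\int f\,(-\Delta+\nu)^{-1}f$. If $\|f\|_{L^q}\le1$ and $g=(-\Delta+\nu)^{-1}f$, then
$$S_\nu\|g\|^2\le\int|\nabla g|^2+\nu g^2=I_\nu(f)\le\|g\|.$$
Hence
$$
I_\nu(f)\le 1/S_\nu=I_\nu(U_\nu^p)\qquad\text{whenever }\|f\|_{L^q}\le1. \tag{1}
$$
Set $U=U_M$ and $\sigma=1/S_M$. By Plancherel's theorem, $I_\nu(U^p)$ is strictly decreasing in $\nu$, so
$$
1/S_\nu\ge I_\nu(U^p)>\sigma\qquad\text{for }0<\nu<M. \tag{2}
$$

### The region

Fix $m$ with $\max_{\partial\Omega}V<m<M$, and let $\Lambda=\{x\in\Omega:V(x)>m\}$. Then $\overline\Lambda\subset\Omega$, and
$$0<m\le V\le M\ \text{ on }\overline\Lambda,\qquad V=m\ \text{ on }\partial\Lambda .$$
Fix $x_0\in\Lambda$ with $V(x_0)=M$.

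### Weights

Fix one of the cases (F), (S) that holds. Choose exponents with
$$
0<a<b,\qquad b+2\le ap,\qquad a(p+1)>N+1,\qquad\text{and } b<N-2\text{ in case (F)}.
$$
In case (S), take $a$ large and $b=a+1$. In case (F) we have $N\ge3$, and the two middle inequalities hold strictly at $a=b=N-2$. So we may take $a<b$ slightly below $N-2$.

Let $X_s$ be the space of continuous functions with finite norm $|u|_s=\sup\langle x\rangle^s|u(x)|$. Then $X_a$ embeds in $L^{p+1}$. Translation by $y$ has norm at most $(1+|y|)^s$ on $X_s$, and $y\mapsto U(\cdot-y)$ is continuous into $X_a$. Since $b>a$, interior gradient estimates and the Arzelà–Ascoli theorem give:

**(K)** A bounded sequence in $X_b$ whose Laplacians are locally uniformly bounded has a subsequence converging in $X_a$.

## 3. The iteration

We rescale and work with $L=-\Delta+V(\varepsilon x)$. The dependence on $\varepsilon$ is usually left out of the notation.

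**Lemma 1 (Green operator).** *There is $C_0$ such that, for all small $\varepsilon$, there is a bounded linear map $G:X_{ap}\to X_b$ with the following properties.*

1. *$LGf=f$, $Gf\in C^1$, and $Gf>0$ if $0\le f\not\equiv0$.*
2. *The bilinear form $\int f\,Gh$ is symmetric and positive semidefinite.*
3. *If $\varepsilon z\in\overline\Lambda$ and $|f|\le\langle x-z\rangle^{-ap}$, then $|Gf|\le C_0\langle x-z\rangle^{-b}$.*

*Proof.* For $\xi=\varepsilon z\in\overline\Lambda$ we first construct a smooth function $W$ with
$$
0<W\le C_0\langle x-z\rangle^{-b},\qquad LW\ge\langle x-z\rangle^{-b-2}. \tag{3}
$$
Move the origin to $z$, so that $L=-\Delta+V(\xi+\varepsilon x)$. For $\ell\ge1$ and $r=(\ell^2+|x|^2)^{1/2}$,
$$
-\Delta r^{-b}=b\Big(N-(b+2)\frac{|x|^2}{r^2}\Big)r^{-b-2}\ge b(N-2-b)\,r^{-b-2}.
$$
In case (F), a multiple of $\langle x\rangle^{-b}$ therefore satisfies (3).

In case (S), we have $-\Delta r^{-b}\ge-Br^{-b-2}$ with $B=b(b+2)$. There are $\kappa>0$ and $0<\rho<R$, independent of $\xi\in\overline\Lambda$, such that
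$$V(\xi+y)\ge\kappa\langle y\rangle^{-2}\qquad\text{whenever }|y|\notin[\rho,R].$$
By cutting off a paraboloid, choose $0\le\psi\in C_c^\infty$ with $-\Delta\psi\ge(B+1)\rho^{-b-2}$ for $|y|\le R$. Put $D=|\Delta\psi|_{b+2}$ and fix $\ell\ge1$ with $\kappa\ell^2\ge B+D+1$. For $\varepsilon\le1/\ell$ we have $\varepsilon r\le\langle\varepsilon x\rangle\le r/\ell$. Hence
$$w=r^{-b}+\varepsilon^b\psi(\varepsilon x)\le(1+|\psi|_b)\,r^{-b}.$$
Where $\rho\le\varepsilon|x|\le R$, we have $\varepsilon/\rho\ge1/r$, and so
$$Lw\ge-Br^{-b-2}+(B+1)(\varepsilon/\rho)^{b+2}\ge r^{-b-2}.$$
Everywhere else,
$$Lw\ge(-B-D+\kappa\ell^2)\,r^{-b-2}\ge r^{-b-2}.$$
Since $\langle x\rangle\le r\le\ell\langle x\rangle$, the function $W=\ell^{b+2}w$ satisfies (3).

Now let $G_jf\in H_0^1(B_j)$ solve $LG_jf=f$ in the ball of radius $j$, and extend it by zero. Suppose $0\le f\le\langle x-z\rangle^{-ap}$. Then $f\le LW$ because $ap\ge b+2$, and the maximum principle gives $0\le G_jf\le G_{j+1}f\le W$. By linearity, $Gf=\lim_jG_jf$ exists for every $f\in X_{ap}$, solves $LGf=f$, and satisfies property 3. Elliptic regularity and the strong maximum principle give property 1. Property 2 holds for each $G_j$, and passes to $G$ by dominated convergence since $ap+b>N$. ∎

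On the set $\mathcal P=\{u\in X_a:u\ge0,\ \|u\|=1\}$, define
$$
Tu=\frac{G(u^p)}{\|G(u^p)\|},\qquad E(u)=\int u^p\,G(u^p),\qquad \beta(u)=\varepsilon\int x\,u^{p+1}\,dx .
$$
Then $T$ maps $\mathcal P$ into itself. All three maps are continuous, because $u\mapsto u^p$ is continuous from $\mathcal P$ to $X_{ap}$ and $a(p+1)>N+1$.

**Lemma 2 (monotonicity).** *For $u\in\mathcal P$,*
$$E(u)\le\|G(u^p)\|\le E(Tu).$$
*If $E(u)=E(Tu)$, then $Tu=u$ and $Lu=u^p/E(u)$.*

*Proof.* Let $v=Tu$ and $\mu=\|G(u^p)\|$. By Hölder's inequality, $E(u)=\mu\int u^pv\le\mu$, with equality only if $v=u$. By the Cauchy–Schwarz inequality for the form in Lemma 1,
$$\mu^2=\Big(\int v^p\,G(u^p)\Big)^2\le E(u)E(v)\le\mu E(v).$$
If $E(u)=E(v)$, then both equal $\mu$. So $v=u$ and $G(u^p)=E(u)\,u$. ∎

Call $u\in\mathcal P$ an **$(A,z)$-spike** if
$$\varepsilon z\in\overline\Lambda\qquad\text{and}\qquad u(x)\le A\langle x-z\rangle^{-a}\ \text{ for all }x.$$
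Call it an **$A$-spike** if this holds for some $z$.

The next lemma is the key point. If $E$ stays close to $\sigma$ during one step, then $T$ takes a spike to a function close to a translate of $U$ *in the weighted norm*. So the constant $A$ does not deteriorate under iteration.

**Lemma 3 (limits of spikes).** *Fix $A$. Let $\varepsilon_n\to0$, and let $u_n$ be an $(A,z_n)$-spike for $\varepsilon=\varepsilon_n$. Along a subsequence, $\varepsilon_nz_n\to\xi\in\overline\Lambda$, $u_n^p(\cdot+z_n)\rightharpoonup f$ in $L^q$ with $\|f\|_{L^q}\le1$, and the following hold.*

*(a) $E(u_n)\to I_{V(\xi)}(f)$.*

*(b) If $E(u_n)\to\sigma$ and $E(Tu_n)\to\sigma$, then $V(\xi)=M$, so that $\xi\in\Lambda$. Moreover, $(Tu_n)(\cdot+z_n+y)\to U$ in $X_a$ for some $y\in\mathbb R^N$.*

*Proof.* The functions $f_n=u_n^p(\cdot+z_n)$ have norm $1$ in $L^q$, so $\xi$ and $f\ge0$ exist along a subsequence. Put $\nu=V(\xi)\in[m,M]$ and $g_n=G(u_n^p)(\cdot+z_n)$. By Lemma 1,
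$$|g_n|_b\le C_0A^p,\qquad \Delta g_n=V(\varepsilon_nz_n+\varepsilon_nx)\,g_n-f_n .$$
By (K), we may assume $g_n\to g$ in $X_a$, hence in $L^{p+1}$. The limit is bounded and solves $-\Delta g+\nu g=f$. Since $-\Delta+\nu$ is injective on tempered distributions, $g=(-\Delta+\nu)^{-1}f$. Thus $E(u_n)=\int f_ng_n\to\int fg=I_\nu(f)$, which is (a).

Under the hypothesis of (b), Lemma 2 gives $\int fg=\sigma=\|g\|$. This is equality in Hölder's inequality, so $f=u^p$ with $u=g/\sigma$. Therefore
$$-\Delta u+\nu u=\sigma^{-1}u^p,\qquad u\in\mathcal P .$$
By elliptic regularity and the strong maximum principle, $u$ is positive and $C^2$. By (G2), $\sigma^{-1/(p-1)}u=S_\nu^{1/(p-1)}U_\nu(\cdot-y)$ for some $y$. Taking norms gives $1/S_\nu=\sigma$, so $\nu=M$ by (2). Finally, $(Tu_n)(\cdot+z_n)=g_n/\|g_n\|\to u=U(\cdot-y)$ in $X_a$. ∎

## 4. Proof of the theorem

Fix $A=2|U|_a$ and $A'=\max\{A,\,2C_0A^p/\sigma\}$. By Lemmas 1 and 2,
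$$
u\text{ is an }(A,z)\text{-spike and }E(u)\ge\sigma/2\quad\Longrightarrow\quad Tu\le A'\langle x-z\rangle^{-b}. \tag{4}
$$
With $C_1=(A')^{p+1}\int\langle x\rangle^{1-a(p+1)}dx<\infty$, we also have
$$
u\text{ is an }(A',z)\text{-spike}\quad\Longrightarrow\quad|\beta(u)-\varepsilon z|\le C_1\varepsilon. \tag{5}
$$
For $\xi\in\overline\Lambda$, define
$$u_0^\xi=U(\cdot-\xi/\varepsilon),\qquad u_{k+1}^\xi=Tu_k^\xi,\qquad E_k(\xi)=E(u_k^\xi).$$
These depend continuously on $\xi$, and $E_k(\xi)$ is nondecreasing in $k$. The starting point $u_0^\xi$ is an $(A,\xi/\varepsilon)$-spike with $\beta(u_0^\xi)=\xi$.

### Step 1. Three consequences of Lemma 3

Let $\eta>0$ be small and put $c=\sigma+\eta$. In particular we require $\eta<\sigma/2$ and $c<I_m(U^p)$, as (2) allows. For all $\varepsilon$ below a threshold depending on $\eta$, the following hold.

* **(i)** If $u$ is an $A$-spike with $E(u)\ge\sigma-\eta$ and $E(Tu)\le c$, then $Tu$ is an $A$-spike.
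* **(ii)** $E_0\ge\sigma-\eta$ on $\overline\Lambda$, and $E_0>c$ on $\partial\Lambda$.
* **(iii)** $E(u)<c$ for every $(A',z)$-spike $u$ with $|\varepsilon z-x_0|\le C_1\varepsilon$.

Suppose (i) had counterexamples $u_n$ with $\eta_n\to0$ and $\varepsilon_n\to0$. By Lemma 2, both $E(u_n)$ and $E(Tu_n)$ tend to $\sigma$. For large $n$ in a subsequence, Lemma 3(b) gives $\varepsilon_n(z_n+y)\in\Lambda$ and $|(Tu_n)(\cdot+z_n+y)|_a<A$. So $Tu_n$ is an $A$-spike, a contradiction. Thus (i) holds whenever $\eta$ and $\varepsilon$ are both small.

For (ii) and (iii), fix $\eta$ and apply Lemma 3(a) to a sequence of counterexamples with $\varepsilon_n\to0$. In (ii), the limit of the energies is $I_{V(\xi)}(U^p)$. By (1) and (2) this is at least $\sigma$, and it equals $I_m(U^p)>c$ if $\xi\in\partial\Lambda$. In (iii), the limit is $I_M(f)\le\sigma<c$, by (1). Each case is a contradiction.

By (i), (ii) and induction on $k$,
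$$
u_k^\xi\text{ is an }A\text{-spike whenever }k=0\text{ or }E_k(\xi)\le c. \tag{6}
$$

### Step 2. Some orbit never exceeds the level $c$

Suppose, to the contrary, that the exit time $\tau(\xi)=\min\{k\ge0:E_k(\xi)>c\}$ is finite for every $\xi\in\overline\Lambda$. The relatively open sets $\{E_k>c\}$ then cover the compact set $\overline\Lambda$, so $\tau$ is bounded.

We define a continuous "position at the exit time". Put $E_{-1}=0$ and
$$
\lambda_k=(c-E_{k-1})_+\,(E_{k+1}-c)_+,\qquad
\Phi(\xi)=\frac{\sum_{k\ge0}\lambda_k(\xi)\,\beta(u_k^\xi)}{\sum_{k\ge0}\lambda_k(\xi)} .
$$
Fix $\xi$, and write $\tau=\tau(\xi)$ and $j=\max\{\tau-1,0\}$. By monotonicity, $\lambda_k(\xi)=0$ unless $k\in\{j,\tau\}$.

Moreover, $\lambda_j(\xi)>0$. Its second factor is positive because $j+1\ge\tau$. If $j=0$, its first factor is $c$. If $j\ge1$, then $E_{j-1}(\xi)<E_j(\xi)\le c$: were the first inequality an equality, the orbit would be stationary by Lemma 2 and would never exceed $c$.

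Thus $\Phi:\overline\Lambda\to\mathbb R^N$ is well defined and continuous. On $\partial\Lambda$ we have $\tau=0$ by (ii), so $\Phi(\xi)=\xi$ there. Extend $\Phi$ by the identity outside $\Lambda$. The map $\xi\mapsto x_0+\xi-\Phi(\xi)$ is continuous and bounded on $\mathbb R^N$, so it has a fixed point $\xi$ by Brouwer's theorem. Then $\Phi(\xi)=x_0$, which forces $\xi\in\Lambda$.

For this $\xi$, (6) shows that $u_j^\xi$ is an $(A,z)$-spike for some $z$. By (4), both $u_j^\xi$ and $u_\tau^\xi$ are $(A',z)$-spikes. The point $x_0$ is a convex combination of their barycenters, so $|\varepsilon z-x_0|\le C_1\varepsilon$ by (5). Now (iii) gives $E_\tau(\xi)<c$, contradicting the definition of $\tau$.

### Step 3. A limit point of that orbit is a solution

Keep $\varepsilon$ fixed, and let $u_k=u_k^\xi$ be an orbit with $E(u_k)\le c$ for all $k$. By (6), every $u_k$ is an $A$-spike. The centers lie in the compact set $\varepsilon^{-1}\overline\Lambda$, so by (4) the sequence $(u_k)$ is bounded in $X_b$. Its Laplacians are locally uniformly bounded, since
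$$Lu_{k+1}=u_k^p/\|G(u_k^p)\|\qquad\text{and}\qquad\|G(u_k^p)\|\ge\sigma/2 .$$
By (K), a subsequence converges in $X_a$ to some $v$. We may assume that its centers converge too, so $v$ is an $A$-spike. By continuity and monotonicity,
$$E(v)=\lim_{k\to\infty}E(u_k)=E(Tv).$$
Lemmas 1 and 2 now give
$$
Tv=v,\qquad 0<v\in C^1,\qquad Lv=v^p/E(v),\qquad |E(v)-\sigma|\le\eta .
$$

### Step 4. Concentration

Since $\eta$ can be taken arbitrarily small, we obtain for all small $\varepsilon$ an $A$-spike $v_\varepsilon=Tv_\varepsilon$, with $E(v_\varepsilon)\to\sigma$ as $\varepsilon\to0$. Then
$$u_\varepsilon(x)=E(v_\varepsilon)^{-1/(p-1)}\,v_\varepsilon(x/\varepsilon)$$
solves $(P_\varepsilon)$. Let $x_\varepsilon$ be any of its global maximum points.

Take any sequence $\varepsilon_n\to0$. By Lemma 3(b), along a subsequence there are points $y_n$ with
$$v_{\varepsilon_n}(\cdot+y_n)\to U\ \text{ in }X_a,\qquad \varepsilon_ny_n\to\xi\in\Lambda,\qquad V(\xi)=M .$$
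Since $U$ is radial and strictly decreasing, the maximum points $x_{\varepsilon_n}/\varepsilon_n-y_n$ of these functions tend to $0$. Hence $x_{\varepsilon_n}\to\xi$, and
$$u_{\varepsilon_n}(x_{\varepsilon_n}+\varepsilon_n\,\cdot)\to\sigma^{-1/(p-1)}U=Q_M\qquad\text{in }X_a .$$
Every sequence $\varepsilon_n\to0$ has such a subsequence. Therefore $x_\varepsilon\in\Lambda\subset\Omega$ for all small $\varepsilon$, and both limits in the theorem hold for the whole family. The last assertion of the theorem follows, since $\overline\Lambda$ is a compact subset of $\Omega$. ∎
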